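# Sharp uniqueness and non-uniqueness results for the viscous magneto-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Suen proved that the viscous, non-diffusive magneto-geostrophic equation on $\mathbb T^3$ has a unique global weak solution for initial data in $L^3$. We show that the exponent $3$ is optimal. With no forcing, we construct data that belong to $L^p$ for every $p<3$ and generate a continuum of global solutions, each of them a strong limit of smooth solutions. The threshold is located up to a power of a logarithm: uniqueness persists if $\|\theta_0\|_{L^p}=O((3-p)^{-1/3})$, in particular in weak $L^3$, and it can fail if $1/3$ is replaced by a larger finite exponent. The same results hold for the periodic transport–Stokes system.

## 1. Introduction

Convection in the Earth's liquid core is driven by buoyancy and constrained by rotation and by the magnetic field. In the model of Moffatt and Loper [ML], inertia is neglected. The velocity $u$ and the magnetic perturbation $b$ are then determined by the temperature $\theta$ through
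$$N^2e_3\times u=-\nabla q+\partial_2b+N^2\theta e_3+\varepsilon_\nu\Delta u,\qquad \partial_2u+\Delta b=0,\qquad \nabla\cdot u=\nabla\cdot b=0 .$$
Here $N^2>0$ is the inverse Elsasser number and $\varepsilon_\nu>0$ measures the viscosity. Without thermal diffusion, one obtains the magneto-geostrophic (MG) equation
$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=M[\theta],\qquad \theta(\cdot,0)=\theta_0 \tag{1.1}$$
on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. With $m(k)=k_2^2+\varepsilon_\nu|k|^4$, the symbol of $M$ is
$$\widehat M(k)=\frac{N^2m(k)\,(-k_1k_3,\,-k_2k_3,\,k_1^2+k_2^2)+N^4k_3|k|^2\,(k_2,\,-k_1,\,0)}{N^4|k|^2k_3^2+m(k)^2}. \tag{1.2}$$
As in [FS], it is replaced by zero on $\{k_3=0\}$.

The operator $M$ gains two derivatives. Friedlander and Suen [FS, Theorem 2.1] used this to prove global existence and uniqueness for $\theta_0\in L^3$. At high frequency, $M$ is a multiple of the solution operator of the Stokes equations with gravity. For the corresponding transport–Stokes system on $\mathbb R^3$, Mecherbet and Sueur [MS] proved uniqueness in $L^1\cap L^3$. Inversi [I] extended this to a Yudovich-type refinement of $L^3$, with model case $\|\theta_0\|_{L^p}=O(|\log(3-p)|)$. To our knowledge, uniqueness in $L^p$ for $p<3$ has been open for both equations. We show that it fails.

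The closest non-uniqueness results concern the 2D Euler equation with unbounded vorticity. Vishik [V] treated the forced equation. The force was recently removed by Choi [Ch], Coiculescu [Co], and Hou, Qin, Song and Zhang [HQSZ]. In these works an instability passes from small to large scales in finite time, a scenario that goes back to Lorenz [L]. Our proof has the same architecture. In particular, as in [HQSZ], a quiet solution is selected by a topological argument and compared with a solution perturbed only at the finest scale.

The Euler constructions are built on steady or rigidly rotating vortex configurations. Under the Stokes law on $\mathbb R^3$, however, the moment $\int x_3\theta\,dx$ is strictly increasing for every nonzero compactly supported solution, so there is no localized equilibrium to start from. Three ingredients overcome this obstacle.

1. We use a thin slab filled with fine horizontal layers. It is nearly steady, and its linearization in Lagrangian variables is nearly self-adjoint. It is a localized relative of the unstable profiles $A\sin mx_3$ of [FV] and [FS, Section 7].
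2. The slab is shaped so that an external shear excites it at almost the largest possible growth rate. No eigenvalue has to be computed.
3. The monotonicity of $\int x_3\theta\,dx$ gives a sign to the far field of a slab that has become unstable. We therefore never have to describe the fully nonlinear motion of a slab.

Section 2 contains the statements and Section 3 collects standard facts. Uniqueness is proved in Section 4. Section 5 studies one slab, Section 6 couples finitely many slabs, and Section 7 lets their number tend to infinity.

## 2. Main results

A *weak solution* of (1.1) is a function $\theta\in L^\infty_{\rm loc}([0,\infty);L^2)$ that satisfies the equation and the initial condition in distributions. A function is called *odd* if it is odd in $x_3$. Odd functions have zero vertical mean, as the model in [FS] requires. For $\alpha\ge0$, let $Y^\alpha$ be the space with norm
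$$\|f\|_{Y^\alpha}=\sup_{2\le p<3}(3-p)^\alpha\|f\|_{L^p(\mathbb T^3)}.$$
Thus $L^3=Y^0\subset Y^\alpha\subset\bigcap_{p<3}L^p$.

**Theorem 2.1.** *Let $\theta_0\in\bigcap_{p<3}L^p$ have mean zero and satisfy*
$$\int_2^3\frac{dp}{(3-p)^{4/3}\|\theta_0\|_{L^p}}=\infty. \tag{2.1}$$
*Then (1.1) has exactly one global weak solution, and it belongs to $C([0,\infty);L^p)$ for all $p<3$. In particular, this holds for $\theta_0\in Y^{1/3}$, and hence for $\theta_0\in L^{3,\infty}$.*

The next theorem is our main result.

**Theorem 2.2.** *There is an absolute constant $\alpha_*<\infty$ with the following property. Let $\theta_b\in C^\infty(\mathbb T^3)$ be odd and vanish near the origin, and let $\varepsilon>0$. Then there is an odd function $\theta_0$, smooth away from the origin, with*
$$\|\theta_0-\theta_b\|_{Y^{\alpha_*}}<\varepsilon,$$
*for which (1.1) has a continuum of distinct global weak solutions. Moreover:*

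(i) *Each of these solutions is odd and is equimeasurable with $\theta_0$ at all times. It is a limit of smooth solutions of (1.1) in $C_{\rm loc}([0,\infty);L^p)$ for all $p<3$.*

(ii) *Two of these solutions do not coincide on any interval $[0,\tau]$ with $\tau>0$.*

The admissible functions $\theta_b$ are dense among odd $L^p$ functions for $p<3$, so we obtain the following.

**Corollary 2.3.** *For $p\ge3$, every mean-zero datum in $L^p$ has a unique weak solution. For $1\le p<3$, the data with a continuum of weak solutions in $C([0,\infty);L^p)$ are dense among the odd functions in $L^p$.*

**Remark 2.4.** The proofs use only that $M$ is real and divergence free, the parity of $\widehat M$ in $k_3$, and the expansion (3.1) below. They do not depend on the convention on $\{k_3=0\}$. The results therefore also hold for the transport–Stokes system on $\mathbb T^3$, where $-\Delta u+\nabla q=\theta e_3$ and $\nabla\cdot u=0$.

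**Remark 2.5.** We have not optimized $\alpha_*$, and the range $1/3<\alpha<\alpha_*$ is left open.

## 3. Preliminaries

We write $B_r$ for the ball of radius $r$ about the origin, and $X_\#f$ for the push-forward of $f\,dx$ by a map $X$. Our conventions are $(\nabla\xi)_{ij}=\partial_j\xi_i$ and $(\operatorname{div}\Sigma)_i=\partial_j\Sigma_{ij}$. Matrices carry the Euclidean norm. A prime labels a second object and never denotes a derivative.

We multiply $\theta$ by $N^2/\varepsilon_\nu$ and divide $M$ by the same constant. The expression (1.2) then becomes
$$\widehat M(k)=\frac1{|k|^2}\Big(e_3-\frac{k_3k}{|k|^2}\Big)+r(k),\qquad |\nabla^jr(k)|\le C_j|k|^{-4-j}\quad(|k|\ge\tfrac12). \tag{3.1}$$
The first term is the symbol of the Stokes operator on $\mathbb R^3$,
$$Sf=E*f,\qquad E(x)=\frac1{8\pi}\Big(\frac{e_3}{|x|}+\frac{x_3x}{|x|^3}\Big).$$
It solves $-\Delta Sf+\nabla q=fe_3$ and $\nabla\cdot Sf=0$. For compactly supported $f\in L^2$, it follows that
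$$\int f\,(Sf)_3=\|\nabla Sf\|_{L^2}^2. \tag{3.2}$$

Let $K$ be the periodic convolution kernel whose multiplier is (3.1) at every $k\in\mathbb Z^3\setminus\{0\}$ and is zero at $k=0$. The kernel of $M$ is $K$ minus its vertical average, so $M[f]=K*f$ for odd $f$. Put $K_1=K-E$ on $B_1$. Then $K_1\in H^2(B_1)$ and
$$|\nabla^jK(x)|\le C_j|x|^{-1-j},\qquad |K_1|\le C,\qquad |\nabla K_1(x)|+|\nabla^2K_1(x)|\le C|x|^{-1}. \tag{3.3}$$
To see this, cut off the symbols smoothly inside $|k|<1$. The kernel of a symbol of order $-l$ is smooth off the origin and rapidly decreasing, and its derivatives of order $j>l-3$ are $O(|x|^{l-3-j})$ [St, Chapter VI]. Apply this with $l=2$ and $l=4$. Periodization and the low frequencies of $E$ add only smooth functions near the origin.

We use two known results.

* Smooth data give unique global smooth solutions, whose Sobolev norms are bounded on bounded time intervals in terms of those of the data [FS, Theorem 2.2 and its proof]. By compactness and uniqueness, these solutions depend continuously on the data in $C^\infty$. Oddness is preserved, since $\widehat M_1,\widehat M_2$ are odd in $k_3$ and $\widehat M_3$ is even in $k_3$.
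* Let $u\in L^1_{\rm loc}([0,\infty);H^1)$ be divergence free and let $f_0\in L^2$. Then $\partial_tf+u\cdot\nabla f=0$, $f(0)=f_0$, has exactly one solution in $L^\infty_{\rm loc}([0,\infty);L^2)$. It is continuous in $L^2$ and equimeasurable with $f_0$ [DL]. This applies to the velocity of every weak solution of (1.1).

**Lemma 3.1.** *Let $\theta^J$ be smooth solutions whose data converge to $\theta_0$ in $L^p$ for all $p<3$. Then a subsequence converges in $C_{\rm loc}([0,\infty);L^p)$, for all $p<3$, to a weak solution $\theta$ with datum $\theta_0$.*

*Along this subsequence, suppose that $f^J$ is transported by $M[\theta^J]$ and that $f^J(0)\to f_0$ in $L^2$. Then $f^J(t)\to f(t)$ in $L^2$, where $f$ is transported by $M[\theta]$ and $f(0)=f_0$.*

*Proof.* The $L^p$ norms are conserved, and $\|M[f]\|_{L^\infty}\le C\|f\|_{H^{-1/4}}$. Hence $\partial_t\theta^J$ is bounded in $H^{-1}$. A subsequence converges weakly in $L^2$ and strongly in $H^{-1/4}$, locally uniformly in time. The velocities converge uniformly, so the limit is a weak solution.

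By [DL], the limit is continuous in $L^2$ and has norm $\|\theta_0\|_{L^2}$. The convergence is therefore strong in $C_{\rm loc}([0,\infty);L^2)$, and interpolation gives the other exponents. The same argument applies to $f^J$, whose limit is identified by the uniqueness in [DL]. ∎

## 4. Uniqueness when the $L^p$ norms grow slowly

We follow the Lagrangian form of Yudovich's argument [Y, MP], which is also used in [I]. The point is to keep the sharp dependence on $3-p$. For a sufficiently large constant $C$, set
$$\omega(r)=C\inf_{2\le p<3}r^{2-3/p}(3-p)^{-2/3}\|\theta_0\|_{L^p}.$$
This function is concave and nondecreasing.

**Lemma 4.1.** *Let $f$ be equimeasurable with $\theta_0$, and let $X,X'$ be measure preserving maps of $\mathbb T^3$. If $|X-X'|\le r$ and $|x-x'|\le r$, then*
$$\big|M[X_\#f](x)-M[X'_\#f](x')\big|\le\omega(r).$$

*Proof.* Put $k_r(z)=\min(|z|^{-1},r|z|^{-2})$. By (3.3),
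$$|K(z)-K(z')|\le C\big(k_r(z)+k_r(z')\big)\qquad\text{if }|z-z'|\le2r. \tag{4.1}$$
For $q=p/(p-1)\in(3/2,2]$, we have $\int k_r^q\le Cr^{3-q}/(2q-3)$. Therefore
$$\|k_r\|_{L^q}\le Cr^{2-3/p}(3-p)^{-2/3}.$$
Take $z=x-X(y)$ and $z'=x'-X'(y)$ in (4.1), integrate against $|f(y)|$, and apply Hölder's inequality. This proves the estimate for the kernel $K$. Averaging over simultaneous vertical translations of $x$ and $x'$ proves it for the vertical average of $K$. ∎

**Proof of Theorem 2.1.** Existence follows by mollifying $\theta_0$ and applying Lemma 3.1.

For $r\le1$, take $l=\log(e/r)$ and $p=3-1/l$. Then $\omega(r)\le Crl^{2/3}\|\theta_0\|_{L^p}$, so (2.1) implies $\int_0^1dr/\omega(r)=\infty$.

Every weak solution is equimeasurable with $\theta_0$. By Lemma 4.1 with $X=X'=\mathrm{id}$, its velocity has the Osgood modulus $\omega$. The velocity therefore has a unique flow $X$, which preserves measure, and $\theta=X_\#\theta_0$ by [DL].

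Given two solutions with flows $X,X'$, let $r(t)=\sup|X(\cdot,t)-X'(\cdot,t)|$. Lemma 4.1 gives $r(t)\le\int_0^t\omega(r(s))\,ds$, so $r\equiv0$ by Osgood's lemma.

Finally, if $\theta_0\in L^{3,\infty}$, integrating its distribution function gives $\|\theta_0\|_{L^p}^p\le C/(3-p)$. Hence $\theta_0\in Y^{1/3}$. ∎

## 5. An example of a localized unstable profile

In this section we work on $\mathbb R^3$, with space variable $y$ and time variable $s$. The parameter $T$ is sufficiently large. The constants $c,C$, including those in exponents, are absolute.

Let $h=T^{-8}$. Choose an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1+h,1-h]$. Choose a smooth, odd, $2\pi$-periodic $\sigma$ with $|\sigma|\le1$ and $\sigma=1$ on $[h,\pi-h]$. We require the derivatives of order $j$ of both functions to be bounded by $C_jh^{-j}$. Let $\sigma_1$ be the mean-zero primitive of $\sigma$.

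For a frequency $\Lambda\ge1$, to be fixed below, define
$$a=\chi(y_1/h)\chi(y_2)\chi(y_3),\qquad \Phi=a\,\sigma(\Lambda y_3),\qquad \Psi=\Lambda^{-1}a\,\sigma_1(\Lambda y_3),\qquad \Theta=\partial_3^2\Psi .$$
The profile $\Theta$ has mean zero and is supported in the slab $\Omega=[-h,h]\times[-1,1]^2$. Its buoyancy force is almost a gradient:
$$\Theta e_3=\operatorname{div}(\Phi I+F),\qquad F=(\partial_3\Psi-\Phi)I-(\partial_1\Psi,\partial_2\Psi,0)\otimes e_3. \tag{5.1}$$
Each nonzero entry of $F$ has the form $\pm\Lambda^{-1}(\partial_ja)\,\sigma_1(\Lambda y_3)$.

We need an algebra norm that does not see the fast oscillation. The following is a Fourier version of the profile norms of nonlinear geometric optics [JMR]. For $0<\eta\le1$, put
$$|k|_\Lambda=\min_{n\in\mathbb Z}\big(|k-n\Lambda e_3|+|n|\big),\qquad \rho(k)=(1+\eta|k|_\Lambda)^3,\qquad \|f\|=\|\mathcal Rf\|_{L^2},$$
where $\mathcal R$ is the Fourier multiplier with symbol $\rho$. Let $\mathcal H$ be the resulting Hilbert space. Since $|k|/\Lambda\le|k|_\Lambda\le|k|$, it is $H^3$ with an equivalent norm. A bounded Fourier multiplier has the same norm on $\mathcal H$ as on $L^2$.

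The function $|\cdot|_\Lambda$ is even and subadditive, so
$$|\rho(k)-\rho(k')|\le\rho(k')\big(\rho(k-k')-1\big),\qquad \rho(k+k')\le4\rho(k)+4\rho(k').$$
Expanding $\sigma$ and $\sigma_1$ in Fourier series gives, uniformly in $\Lambda$,
$$\|(1+|k|_\Lambda)^3\widehat\Phi\|_{L^1}+\Lambda\|(1+|k|_\Lambda)^3\widehat F\|_{L^2}\le T^C.$$
In particular, $\int(\rho-1)|\widehat\Phi|\le\eta T^C$. By Young's inequality, we may fix $\eta$ to be a negative power of $T$, independent of $\Lambda$, such that
$$\|\mathcal R(\Phi f)-\Phi\mathcal Rf\|_{L^2}\le T^{-2}\|f\|. \tag{5.2}$$
Also, $\int\rho^{-2}\le\sum_n\int(1+\eta|k|+\eta|n|)^{-6}dk\le C\eta^{-4}$. Hence $\|\widehat f\|_{L^1}\le T^C\|f\|$, and uniformly in $\Lambda$,
$$\|f\|_{L^\infty}\le T^C\|f\|,\qquad \|fg\|\le T^C\|f\|\|g\|,\qquad \|F\|\le T^C\Lambda^{-1}. \tag{5.3}$$

By a *gradient* we mean a matrix field $G=\nabla\xi\in\mathcal H$ with $\xi\in L^6$. We associate with it
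$$X=\mathrm{id}+\xi,\qquad \vartheta[G]=X_\#\Theta,\qquad V(G)=\nabla\big((S\vartheta[G])\circ X\big).$$
Let $\Pi$ be the orthogonal projection onto gradients of divergence-free fields. With $\nu=k/|k|$, its symbol is $\Sigma\mapsto(I-\nu\otimes\nu)\,\Sigma\,(\nu\otimes\nu)$. On all matrix fields, define
$$LG=-\Pi(\Phi G^{\mathsf T}).$$
Finally, fix $\beta\in C_c^\infty(B_3)$ with $\beta=1$ on $B_2$.

**Lemma 5.1.** *There is an absolute constant $b_1\ge10$ such that the following holds with $P=T^{b_1}$, for all $\Lambda\ge1$. Every gradient satisfies*
$$\|\xi\|_{L^\infty}+\|G\|_{L^\infty}+\|\nabla(\beta\xi)\|\le\tfrac1{10}P\|G\|. \tag{5.4}$$
*For gradients with $\|G\|,\|G'\|\le P^{-1}$, we have $V(G)=LG+\mathcal N(G)$, where*
$$\|\mathcal N(0)\|\le P\Lambda^{-1},\qquad \|\mathcal N(G')-\mathcal N(G)\|\le P\big(\Lambda^{-1}+\|G\|+\|G'\|\big)\|G'-G\|, \tag{5.5}$$
*and*
$$\tfrac12\|V(G)\|_{L^2}\le\|\nabla S\vartheta[G]\|_{L^2}\le2\|V(G)\|_{L^2}. \tag{5.6}$$

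*Proof.* Split $\xi$ at frequency $|k|=1$. The low part is bounded in $C^3$ by $C\|G\|_{L^2}$, and the high part is bounded in $\mathcal H$ by $\|G\|$. Together with (5.3), this gives (5.4).

If $\|G\|\le P^{-1}$, then $|G|\le1/10$. Thus $X$ is a diffeomorphism, and a change of variables gives (5.6).

Let $q\in L^2$ be the pressure of $S\vartheta[G]$, and write $q\circ X=\Phi+\varpi$. Put $\mathsf C=\operatorname{cof}(I+G)$. By Piola's identity and (5.1), the Stokes equations become
$$\operatorname{div}\big(V(I+G)^{-1}\mathsf C-(\Phi+\varpi)\mathsf C+\Phi I+F\big)=0,\qquad \operatorname{tr}\big(V(I+G)^{-1}\big)=0.$$
Equivalently, $\operatorname{div}(V-\varpi I+\Sigma)=0$ and $\operatorname{tr}V=\zeta$, where
$$\Sigma=\Sigma_0+V\big((I+G)^{-1}\mathsf C-I\big)-\varpi(\mathsf C-I),\qquad \zeta=\operatorname{tr}\big(V-V(I+G)^{-1}\big),$$
$$\Sigma_0=F+\Phi(I-\mathsf C)=F+\Phi\big(G^{\mathsf T}-(\operatorname{tr}G)I-\operatorname{cof}G\big).$$
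Since $V$ is the gradient of a vector field, the Fourier transform gives
$$\widehat V=-\widehat{\Pi\Sigma}+\widehat\zeta\,\nu\otimes\nu,\qquad \widehat\varpi=\widehat\zeta+\nu\cdot\widehat\Sigma\nu .$$
Thus $(V,\varpi)=\mathcal S\Sigma_0+\mathcal E(G)(V,\varpi)$. Here $\mathcal S$ is a bounded multiplier whose first component is $-\Pi$, and $\mathcal E(G)$ is a linear operator with $\mathcal E(0)=0$.

By (5.3), if $b_1$ is large, the map $G\mapsto\mathcal E(G)$ is $T^C$-Lipschitz on $\{\|G\|\le P^{-1}\}$ in the operator norms of both $L^2$ and $\mathcal H$. The exponent $C$ does not depend on $b_1$. Hence $(V,\varpi)=(1-\mathcal E(G))^{-1}\mathcal S\Sigma_0$, and the Neumann series converges in both spaces. Since $\Pi$ annihilates scalar matrices,
$$\mathcal N(G)=-\Pi F+\Pi(\Phi\operatorname{cof}G)+\big[\mathcal E(G)(1-\mathcal E(G))^{-1}\mathcal S\Sigma_0\big]_1 ,$$
where the subscript denotes the first component. As $\operatorname{cof}G$ is quadratic in $G$, (5.5) follows from (5.2) and (5.3). ∎

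From now on, $\Lambda=P^{16}$. The strain that will act on the slab is the constant matrix $\mathsf B=-\nabla\partial_3E(1,0,1)$. Since
$$8\pi\,\partial_1\partial_3E_3(x)=\frac{3x_1x_3(5x_3^2-|x|^2)}{|x|^7},$$
we have $\mathsf B_{31}\ne0$. Put $W=\nabla(\beta\,\mathsf By)$, so that $\|W\|\le C$.

**Lemma 5.2.**

(i) *The norm of $L$ on $\mathcal H$ is at most $1+T^{-2}$.*

(ii) *There is a linear functional $\ell$ with $|\ell(G)|\le P\|G\|_{L^2}$ and*
$$|\ell(e^{sL}W)-\mathsf B_{31}e^s|\le CT^{-1}e^s\qquad(0\le s\le T).$$

(iii) *There are a finite-dimensional space $\mathcal U$ of gradients of $C_c^\infty$ fields and a bounded linear map $\mathcal Z:C([0,T];\mathcal H)\to\mathcal U$ such that the solution of*
$$\partial_sG=LG+f,\qquad G(0)=\mathcal Zf,$$
*satisfies $\sup_{[0,T]}\|G\|\le P\sup_{[0,T]}\|f\|$.*

*Proof.* Part (i) follows from (5.2) and $|\Phi|\le1$.

(ii) Let $g=a\,e_3\otimes e_1-\Phi\,e_1\otimes e_3$. The bounded fields $g$ and $-\Phi g^{\mathsf T}$ vanish outside $\Omega$, and they agree where $a=\sigma(\Lambda y_3)^2=1$. The rest of $\Omega$ has measure at most $Ch^2$. Hence $\|g+\Phi g^{\mathsf T}\|_{L^2}\le Ch$.

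We claim that $\|(1-\Pi)g\|_{L^2}\le Ch^{3/4}$. The symbol of $\Pi$ fixes $e_3\otimes e_1$ when $\nu=\pm e_1$. Moreover, $|\widehat\chi(k)|\le C(1+|k|)^{-1}$ uniformly in $h$, because the total variation of $\chi$ is bounded. Using $\min(1,x^2)\le x^{1/2}$, we find
$$\|(1-\Pi)(a\,e_3\otimes e_1)\|_{L^2}^2\le C\int\Big(\frac{|k_2|+|k_3|}{|k_1|}\Big)^{1/2}\big|h\widehat\chi(hk_1)\widehat\chi(k_2)\widehat\chi(k_3)\big|^2dk\le Ch^{3/2}.$$
The field $\Phi\,e_1\otimes e_3$ differs from $\nabla(\Psi e_1)$ by $O(\Lambda^{-1}h^{-2})$ in $L^2$, and
$$\|(1-\Pi)\nabla(\Psi e_1)\|_{L^2}=\|\partial_1\Psi\|_{L^2}\le C\Lambda^{-1}h^{-2}\le h.$$
This proves the claim.

The $L^2$ adjoint of $L$ is given by $L^\dagger g=-\Phi(\Pi g)^{\mathsf T}$. It follows that $L^\dagger g-g$ is supported in $\Omega$ and has $L^2$ norm at most $Ch^{3/4}$.

Set $\ell(G)=\langle G,g\rangle_{L^2}/\int a$. Its norm on $L^2$ is at most $Ch^{-1/2}\le P$. Since $W=\mathsf B$ on $\Omega$ and $\int\Phi=0$, we have $\ell(W)=\mathsf B_{31}$. The inequality $\|LG\|_{L^2}\le\|G\|_{L^2(\Omega)}$ implies $\|e^{sL}W\|_{L^2(\Omega)}\le Ch^{1/2}e^s$. Therefore
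$$\Big|\Big(\frac d{ds}-1\Big)\ell(e^{sL}W)\Big|\le Ch^{-1}h^{3/4}h^{1/2}e^s=CT^{-2}e^s,$$
and integration gives (ii).

(iii) The projection $\Pi$ annihilates transposes of gradients. Hence $L\nabla\xi=\Pi(\nabla\Phi\otimes\xi)$, and $L$ is compact on $\Pi\mathcal H$ by Rellich's theorem. It is also self-adjoint on $\Pi L^2$. By (5.2), its restriction to $\Pi\mathcal H$ can be written as $L_0+L_1$, where $L_0$ is compact and self-adjoint in $\mathcal H$ and $\|L_1\|\le T^{-2}$. Let $\Pi_+$ be the spectral projection of $L_0$ for the interval $(1/T,\infty)$. It has finite rank.

We seek $G=\widetilde G+\int_0^sf$ with $\widetilde G\in\Pi\mathcal H$. The equation becomes
$$\partial_s\widetilde G=L_0\widetilde G+r,\qquad r=L_1\widetilde G+L\int_0^sf .$$
We solve it in the form
$$\widetilde G(s)=\int_0^se^{(s-s')L_0}(1-\Pi_+)r(s')\,ds'-\int_s^Te^{(s-s')L_0}\Pi_+r(s')\,ds'.$$
The right side is bounded by $eT\sup\|r\|$. The contraction principle gives a solution, linear in $f$, with $\sup\|G\|\le CT^2\sup\|f\|$ and $G(0)\in\operatorname{Ran}\Pi_+$.

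Gradients of $C_c^\infty$ fields are dense among gradients. Approximating a basis of $\operatorname{Ran}\Pi_+$ by such fields, we change the map $f\mapsto G(0)$ by at most $e^{-T}$ in norm and obtain $\mathcal Z$. By (i), the solution changes by at most $C\sup\|f\|$. ∎

For an external velocity $w$, put $\mathcal W(w,G)=\nabla(\beta\,w\circ X)$. There is an absolute constant $b_2\ge16b_1$ such that, with $Q=T^{b_2}$ and $\|G\|,\|G'\|\le P^{-1}$,
$$\|\vartheta[G]\|_{L^1\cap L^\infty\cap H^3}\le Q,\qquad \|\vartheta[G']-\vartheta[G]\|_{H^2}\le Q\|G'-G\|, \tag{5.7}$$
$$\|\mathcal W(w,G)\|\le Q\|w\|_{C^4(B_4)},\qquad \|\mathcal W(w,G')-\mathcal W(w,G)\|\le Q\|w\|_{C^5(B_4)}\|G'-G\|. \tag{5.8}$$
Indeed, the norms of $\mathcal H$ and $H^3$ now differ by a factor of at most $T^C$. By (5.4), $X(\Omega)\subset B_3$ and $X(B_3)\subset B_4$. The chain rule and the algebra property of $H^3$ give $\|X_\#f\|_{H^3}\le T^C\|f\|_{H^3}$ and $\|w\circ X\|_{H^4(B_3)}\le T^C\|w\|_{C^4(B_4)}$. For the differences, apply these bounds along $X_\lambda=X+\lambda(\xi'-\xi)$, using
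$$\partial_\lambda(X_\lambda)_\#\Theta=-\operatorname{div}(X_\lambda)_\#\big(\Theta(\xi'-\xi)\big),\qquad \partial_\lambda(w\circ X_\lambda)=(\nabla w\circ X_\lambda)(\xi'-\xi).$$

We call a pair $(G,w)$ a *motion* on $[0,\tau]$, where $\tau\le T$, if $G$ is a $C^1$ curve of gradients and
$$\partial_sG=V(G)+\mathcal W(w,G),\qquad \|G\|\le2P^{-4},\qquad \|w\|_{C^5(B_4)}\le Q^{-4}. \tag{5.9}$$
For two motions with $G(0)=G'(0)$, put $Z=G'-G$. By (5.5) and (5.8),
$$\|\partial_sZ-LZ-\mathcal W(w'-w,G)\|\le6P^{-3}\|Z\|. \tag{5.10}$$
For $s\le2$, Gronwall's inequality then gives
$$\|Z(s)\|\le CQ\int_0^s\|w'-w\|_{C^4(B_4)}\,ds'\le CQ^{-3}<P^{-4}. \tag{5.11}$$

The next result says that a weak strain of essentially one sign forces a definite amount of viscous dissipation within a logarithmic time. As in [GS, G], the errors are controlled by the largest linear growth rate.

**Proposition 5.3.** *Let $(G,w)$ and $(G',w')$ be motions on $[0,\tau]$ with $G(0)=G'(0)$, $\|G\|\le P^{-8}$ and $\|Z\|\le P^{-4}$. Let $\epsilon>0$, and let $A$ be a continuous function with*
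$$A(0)\ge0,\qquad A(s)\ge A(s')-\epsilon/10\quad(s'\le s),\qquad A(s)\ge\epsilon\quad(s\ge1). \tag{5.12}$$
*Put $A^*(s)=\epsilon+\sup_{[0,s]}|A|$ and $Z^*(s)=\sup_{[0,s]}\|Z\|$. Assume that*
$$\|w'-w-A\,\mathsf By\|_{C^4(B_4)}\le Q^{-2}(A^*+Z^*). \tag{5.13}$$
*Then $\tau\le\max(2,\log(1/\epsilon))$. If also $\|Z(\tau)\|=P^{-4}$, then*
$$\int_0^\tau\|\nabla S\vartheta[G']\|_{L^2}^2\,ds\ge P^{-11}.$$

*Proof.* By (5.4), $\|\mathcal W(\mathsf By,G)-W\|\le CP^{-7}$. Hence (5.8), (5.10) and (5.13) give
$$\partial_sZ=LZ+AW+r,\qquad \|r\|\le CP^{-3}(A^*+Z^*).$$
Let $\mathcal I(s)=\int_0^se^{s-s'}A^*(s')\,ds'$. Lemma 5.2(i), Gronwall's inequality and $s\le T$ yield $Z^*\le C\mathcal I$. Since $e^{-s}\mathcal I(s)$ is nondecreasing,
$$\int_0^se^{s-s'}\|r(s')\|\,ds'\le CTP^{-3}\mathcal I(s).$$
Duhamel's formula and Lemma 5.2(i), (ii) now give
$$\Big|\ell(Z(s))-\mathsf B_{31}\int_0^se^{s-s'}A(s')\,ds'\Big|\le C(T^{-1}+TP^{-2})\,\mathcal I(s).$$

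Let $s\ge2$. By (5.12), $A\ge-\epsilon/10$ everywhere, $A^*\le3A$ on $[1,s]$, and $\int_1^se^{-s'}A\,ds'\ge\epsilon/5$. Since $A^*$ is nondecreasing,
$$\int_0^se^{-s'}A\,ds'\ge\frac12\int_1^se^{-s'}A\,ds'\ge\frac16\int_1^se^{-s'}A^*ds'\ge\frac1{24}\int_0^se^{-s'}A^*ds'.$$
As $\mathsf B_{31}\neq0$ and $T$ is large, we conclude that
$$P\|Z(s)\|_{L^2}\ge|\ell(Z(s))|\ge c\,\mathcal I(s)\ge c\big(Z^*(s)+\epsilon e^s\big)\qquad(2\le s\le\tau).$$
The left side is at most $P^{-3}$, which proves the bound on $\tau$.

If $\|Z(\tau)\|=P^{-4}$, then $\tau>2$ by (5.11), and so $\|Z(\tau)\|_{L^2}\ge cP^{-5}$. Since $G'(\tau)-G'(0)=Z(\tau)+G(\tau)-G(0)$, (5.8) and (5.9) imply
$$\int_0^\tau\|V(G')\|_{L^2}\,ds\ge cP^{-5}-2P^{-8}-TQ^{-3}.$$
By (5.6) and the Cauchy–Schwarz inequality, the dissipation is at least $cP^{-10}/T\ge P^{-11}$. ∎

## 6. Transfer of instability from small to large scales

Fix $\mu\in(0,1/100]$ with $2\mu b_2\le1/10$, and set
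$$\gamma_n=\exp\big((1+\mu)^n\big),\quad R_n=\exp(-\gamma_n^{\mu/2}),\quad d_n=R_n^{1/10},\quad T_n=\gamma_n^{2\mu},\quad t_n=\gamma_{n-1}^{-1}.$$
The slab of level $n$ will have size $R_n$, growth rate $\gamma_n$, and initial position $z_n=d_n(1,0,1)$. A subscript $n$ on an object from Section 5 means that $T=T_n$, and its norm is taken in $\mathcal H_n$.

For large $n$,
$$Q_n\le\gamma_n^{1/10},\qquad \gamma_nt_{n-1}\le T_n,\qquad \gamma_nt_n=\gamma_{n-1}^{\mu}>4\log(1/R_{n+1}). \tag{6.1}$$
We also use repeatedly that $\gamma_n^kR_n\to0$ and $R_{n+1}/R_n^k\to0$ for every fixed $k$.

Let $\theta_b$ be as in Theorem 2.2, vanishing on $B_{r_0}$ with $r_0\le1$. Fix $\vartheta_*\in C_c^\infty(B_1)$ with $\int\vartheta_*=0$ and $\int y_3\vartheta_*=1$. We use the levels $n_0\le n\le J$. Constants may now depend on $K$, $\theta_b$ and $\vartheta_*$, but not on $n_0$, $n$, $J$ or the parameters below. The integer $n_0$ is taken sufficiently large, independently of $J$.

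The parameters are a number $\lambda\in[0,1]$ and elements $g_n\in\mathcal U_n$ with $\|g_n\|\le P_n^{-9}$, for $n_0\le n<J$. Put
$$\vartheta_n(0)=\vartheta[g_n]\quad(n<J),\qquad \vartheta_J(0)=\lambda\vartheta_*,\qquad \theta_n(x,0)=\frac{\gamma_n}{R_n}\vartheta_n\Big(\frac{x-z_n}{R_n},0\Big).$$
Write $\tilde\theta_n(x)=-\theta_n(x_1,x_2,-x_3)$. Let $(\theta,u)$ be the smooth odd solution of (1.1) with datum
$$\theta_b+\sum_{n=n_0}^J\big(\theta_n(0)+\tilde\theta_n(0)\big). \tag{6.2}$$
We transport each summand by $u$. We call $\theta_n(t)$ and its reflection $\tilde\theta_n(t)$ the *cells* of level $n$, and we call the transport of $\theta_b$ the *background*. By (5.7),
$$\|\theta_n(t)\|_{L^q}\le\gamma_n^2R_n^{3/q-1}\qquad(1\le q\le\infty). \tag{6.3}$$

We work on $0\le t\le t_*:=T_{n_0}/\gamma_{n_0}$, and we note that $t_*\to0$ as $n_0\to\infty$. Since $|u|\le C\|\theta\|_{L^2}\le C$, the cells stay in $B_{r_0/4}$ and the background stays outside $B_{r_0/2}$. We may therefore regard the cells as functions on $\mathbb R^3$.

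Let $u_n=u-S\theta_n$. Define the centre of $\theta_n$ by $\dot c_n=u_n(c_n,t)$ and $c_n(0)=z_n$, and define the centre of $\tilde\theta_n$ by reflection. With $s=\gamma_nt$, set
$$\vartheta_n(y,s)=\frac{R_n}{\gamma_n}\theta_n(c_n+R_ny,t),\qquad w_n(y,s)=\frac{u_n(c_n+R_ny,t)-u_n(c_n,t)}{\gamma_nR_n}.$$
Then $\vartheta_n$ is transported by $S\vartheta_n+w_n$.

For $n<J$, define $X_n=\mathrm{id}+\xi_n$ and $G_n=\nabla\xi_n$ by
$$\partial_sX_n(y)=S\vartheta_n(X_n(y))+\beta(y)\,w_n(X_n(y)),\qquad G_n(0)=g_n,\quad \xi_n(0)\in C_c^\infty.$$
Since $\beta=1$ on the support of $\Theta_n$, we have $\vartheta_n=(X_n)_\#\Theta_n$. Hence $G_n$ solves the equation in (5.9) whenever $\|G_n\|\le P_n^{-1}$.

For fixed $J$, all these fields are smooth. They satisfy $\nabla^j\xi_n,\ \partial_s\nabla^j\xi_n=O(|y|^{-1-j})$ at infinity, uniformly in the parameters. Thus $G_n$ and $\partial_sG_n$ are continuous in $\mathcal H_n$, jointly in $s$ and the parameters, whatever their size.

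Finally, define the vertical dipole moments
$$D_n(s)=\int y_3\vartheta_n\,dy,\qquad \mathcal D_n(t)=\int x_3\theta_n\,dx=\gamma_nR_n^3D_n(\gamma_nt).$$

**Lemma 6.1.** *For every choice of the parameters, the following hold on $[0,t_*]$.*

(i) *The support of $\theta_n$ lies within distance $\gamma_n^2R_n$ of $c_n$. If $c$ is the centre of another cell of level at least $n$, then*
$$|(c-c_n)(t)-(c-c_n)(0)|\le Ctd_n.$$

(ii) *If $n<J$ and $\|G_n(s)\|\le P_n^{-1}$, then $\|w_n(s)\|_{C^5(B_4)}\le Q_n^{-4}$.*

(iii) *For $0\le s'\le s\le T_n$,*
$$\Big|D_n(s)-D_n(s')-\int_{s'}^s\|\nabla S\vartheta_n\|_{L^2}^2\Big|\le P_n^{-15}.$$

*Proof.* We argue by continuity. Assume that, for every $n$, the support of $\theta_n$ lies in $B(c_n,d_n/10)$, and that $d_n\le|c-c_n|\le3d_n$ for all centres $c$ as in (i). These conditions hold strictly at $t=0$.

Consider a cell of level $j$. At distance at least $d_j/2$ from its support, its velocity and the derivatives of order at most $6$ are bounded by
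$$C\|\theta_j\|_{L^1}d_j^{-7}\le R_j. \tag{6.4}$$
The field $u_n$ is the sum of the fields of the other cells, the field of the background, and $K_1*\theta_n$. The last term has Lipschitz constant at most $C\|\theta_n\|_{L^2}\le C$. Hence $u_n$ is $C$-Lipschitz on $B(c_n,d_n/10)$, and $|w_n(y)|\le C|y|/\gamma_n$ on the corresponding ball. Since $|S\vartheta_n|\le CQ_n$, we obtain
$$\operatorname{supp}\vartheta_n(s)\subset B_{C(1+Q_ns)}\subset B_{\gamma_n^2}. \tag{6.5}$$

The background and the levels $j<n$ generate a $C$-Lipschitz field on $B(c_n,3d_n)$. The levels $j\ge n$ contribute at most $C\sum_{j\ge n}\|\theta_j\|_{L^2}\le d_n$ to the velocity of any centre. Thus $|\dot c-\dot c_n|\le Cd_n$. This and (6.5) improve the assumptions, and (i) follows.

The contribution of $K_1*\theta_n$ to $w_n$ is
$$\mathcal K_n\vartheta_n(y)=R_n\int\big[K_1(R_n(y-y'))-K_1(-R_ny')\big]\vartheta_n(y')\,dy'.$$
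Place at most two derivatives on $K_1$ and use (3.3). For $f$ supported in $B_3$, this gives
$$\|\mathcal K_nf\|_{C^{k+2}(B_4)}\le CR_n\|f\|_{H^k}\qquad(k\le3). \tag{6.6}$$
The other contributions to $w_n$ are $O(\gamma_n^{-1})$ in $C^5(B_4)$. By (5.7) and (6.1), this proves (ii).

By (3.2), $\partial_sD_n=\|\nabla S\vartheta_n\|_{L^2}^2+\int(w_n)_3\vartheta_n$. By (6.5), the last term is bounded by $C\gamma_n^{-1}Q_n^2T_n$ for $s\le T_n$. Integration and (6.1) give (iii). ∎

We next choose the parameters so that no slab becomes unstable on its own time interval.

**Lemma 6.2.** *For each $J$, there are $g_{n_0},\dots,g_{J-1}$ such that the solution with $\lambda=0$ satisfies $\|G_n(s)\|\le P_n^{-8}$ for $0\le s\le T_n$ and $n_0\le n<J$.*

*Proof.* Put $f_n=\partial_sG_n-L_nG_n$. By (5.5), (5.8) and Lemma 6.1(ii), we have $\|f_n(s)\|\le P_n^{-14}$ whenever $\|G_n(s)\|\le P_n^{-8}$.

Let $f_n^\flat(s)$ be the radial retraction of $f_n(s)$ onto the ball of radius $P_n^{-14}$ in $\mathcal H_n$. The map $(g_n)_n\mapsto(\mathcal Z_nf_n^\flat)_n$ is continuous. By Lemma 5.2(iii), it sends the product of the finite-dimensional balls $\{\|g_n\|\le P_n^{-9}\}$ into itself. Brouwer's theorem gives a fixed point.

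At the fixed point, the solution of $\partial_sG=L_nG+f_n^\flat$, $G(0)=g_n$, is bounded by $P_n^{-13}$ on $[0,T_n]$. It coincides with $G_n$ as long as $\|G_n\|\le P_n^{-8}$. By continuity, it coincides with $G_n$ on all of $[0,T_n]$. ∎

Fix these $g_n$. Unprimed quantities now refer to $\lambda=0$, and primed quantities to $\lambda=1$. Put $\Delta_n=D_n'-D_n$, so that $\Delta_J(0)=1$ and $\Delta_n(0)=0$ for $n<J$.

By (5.5), (5.6) and Lemma 6.2, the unprimed dissipation on $[0,T_n]$ is at most $CT_nP_n^{-16}\le P_n^{-15}$. For $n=J$ it is zero. Lemma 6.1(iii) therefore yields
$$\Delta_n(s)\ge\Delta_n(s')+\int_{s'}^s\|\nabla S\vartheta_n'\|_{L^2}^2-3P_n^{-15}\qquad(0\le s'\le s\le T_n). \tag{6.7}$$
This inequality requires no bound on $G_n'$.

**Lemma 6.3.** *For $n_0\le n\le J$ and $t_n\le t\le t_{n-1}$, we have $\Delta_n(\gamma_nt)\ge P_n^{-12}$.*

*Proof.* For $n=J$, this follows from (6.7). We assume the statement for $n+1$ and prove it for $n$.

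Let $Z_m=G_m'-G_m$. Let $t^\sharp\le t_n$ be the largest time such that $\|Z_m(\gamma_mt)\|\le P_m^{-4}$ for all $m\le n$ and $t\le t^\sharp$. Up to this time, both solutions define motions at each level $m\le n$, by Lemmas 6.1(ii) and 6.2. For $m<n$, we have $\gamma_mt_n\le1$, so (5.11) applies. Consequently,
$$t^\sharp=t_n\qquad\text{or}\qquad\|Z_n(\gamma_nt^\sharp)\|=P_n^{-4}. \tag{6.8}$$

For $t\le t^\sharp$ and $s=\gamma_nt$, define
$$A(s)=\frac{2(\mathcal D'_{n+1}-\mathcal D_{n+1})(t)}{\gamma_nd_n^3},\qquad \epsilon=\frac{2\gamma_{n+1}R_{n+1}^3P_{n+1}^{-12}}{\gamma_nd_n^3},\qquad \Gamma(t)=\gamma_nd_n^3A^*(s).$$
Since $\gamma_nt_{n+1}=1$, the inductive hypothesis and (6.7) give (5.12). In the unprimed solution, $|D_{n+1}|\le3Q_{n+1}$. Hence
$$\Gamma\ge R_{n+1}^3,\qquad |\mathcal D_{n+1}|+|\mathcal D'_{n+1}|\le CQ_{n+1}^2\Gamma\le\gamma_n^{1/4}\Gamma. \tag{6.9}$$
The first two steps below verify (5.13).

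**Step 1: the smaller cells.** Let $v$ be the velocity generated by all cells of level greater than $n$. The following estimates hold for each of the two solutions, with its own centres and moments.

Each cell has mean zero. The horizontal first moments of $\theta_{n+1}$ and $\tilde\theta_{n+1}$ are opposite, and their vertical first moments are equal. Expand $K$ to first order about the centre of each of these two cells, and then replace the reflected centre by $c_{n+1}$. This gives
$$v=-2\mathcal D_{n+1}\,\partial_3K(\cdot-c_{n+1})+O(\Gamma)\quad\text{in }C^4\big(\{|x-c_{n+1}|\ge d_n/2\}\big). \tag{6.10}$$
Indeed, by (6.3) and Lemma 6.1(i), the Taylor remainder, the change of centre and the levels $j\ge n+2$ contribute at most
$$Cd_n^{-7}\Big(\gamma_{n+1}^6R_{n+1}^4+\gamma_{n+1}^4R_{n+1}^3d_{n+1}+\sum_{j\ge n+2}\gamma_j^2R_j^2\Big)\le R_{n+1}^3 .$$

Put $\delta(t)=\gamma_nd_n^{-2}\Gamma(t)$. By (6.9) and (6.10), for $m\le n$ and $k\le4$, we have $|\nabla^kv|\le C\gamma_n\Gamma d_m^{-2-k}$ on $B(c_m,4R_m)$. Also, $d_m^{-3}\le d_n^{-2}$ for $m<n$. Hence $v$ contributes $O(\delta)$ to each of the following:

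* the velocity on the support of the background;
* $\dot c_m$, for $m\le n$;
* $\gamma_mw_m$ in $C^4(B_4)$, for $m<n$.

At level $n$, Lemma 6.1(i) gives $c_n+R_ny-c_{n+1}=z_n+O(t_nd_n)$ for $y\in B_4$. By (3.3) and the homogeneity of $E$, the contribution of $v$ to $\gamma_nw_n$ is
$$2\mathcal D_{n+1}d_n^{-3}\,\mathsf By+O\big(t_n\gamma_n^{1/4}d_n^{-3}\Gamma\big)\qquad\text{in }C^4(B_4).$$
Subtracting the two solutions, we find that the smaller cells contribute
$$A\,\mathsf By+O(\gamma_n^{-1/2}A^*) \tag{6.11}$$
to $w_n'-w_n$.

**Step 2: the remaining cells and the background.** These have the same initial data in the two solutions. Let $\psi,\psi'$ be the two flows. Let $U(t)$ be the supremum, over $[0,t]$ and $m\le n$, of the quantities
$$|c_m'-c_m|,\qquad R_m^{1/2}\|Z_m\|,\qquad \sup_{\operatorname{supp}\theta_b}|\psi'-\psi|.$$
A particle of the cell $\theta_m$ is located at $c_m+R_mX_m(y)$ for some $y\in\Omega_m$. By (5.4), we therefore have $|\psi'-\psi|\le2U$ on the initial support of every cell of level at most $n$.

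Fix $m\le n$, and consider any cell of level $j\le n$ other than $\theta_m$. If $f$ is its initial datum, its velocity at $c_m+z$ is
$$\int K\big(c_m+z-\psi(x,t)\big)f(x)\,dx,\qquad |z|\le4R_m .$$
The arguments of $K$ in the two solutions differ by at most $3U$. By Lemma 6.1(i), the segment joining them stays at distance at least $d_j/2$ from the origin. As in (6.4), the two velocities differ by at most $CR_jU$ in $C^4$, as functions of $z$.

In the same way, the interactions between cells and background differ by at most $CU$. The velocity that the background induces on its own particles differs by at most $CU$, by (4.1) and the boundedness of $\theta_b$. Finally, by (3.3), (5.7) and (6.6), the term $K_1*\theta_m$ contributes at most $C\gamma_mR_mQ_m\|Z_m\|\le U$ to both $\dot c_m'-\dot c_m$ and $\gamma_m(w_m'-w_m)$.

Combining these bounds with Step 1, we see that corresponding centres, and corresponding background particles, separate with speed at most $C(U+\delta)$. Moreover,
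$$\gamma_m\|w_m'-w_m\|_{C^4(B_4)}\le C(U+\delta)\qquad(m<n).$$
We integrate in time, using (5.11) and $R_m^{1/2}Q_m\le1$ for $m<n$. Since $U$ and $\delta$ are nondecreasing,
$$U\le Ct\,(U+\delta)+R_n^{1/2}Z_n^*,\qquad\text{and hence}\qquad U\le\delta+2R_n^{1/2}Z_n^* .$$
The terms considered in this step therefore contribute at most
$$C\gamma_n^{-1}U\le C\gamma_nd_nA^*+CR_n^{1/2}Z_n^*$$
to $\|w_n'-w_n\|_{C^4(B_4)}$. Together with (6.11) and $Q_n^{-2}\ge\gamma_n^{-1/5}$, this proves (5.13).

**Step 3: conclusion.** Since $\epsilon\ge R_{n+1}^4$, Proposition 5.3 and (6.1) give
$$\gamma_nt^\sharp\le4\log(1/R_{n+1})<\gamma_nt_n .$$
Thus the second alternative in (6.8) holds. By Proposition 5.3, the dissipation of $\vartheta_n'$ on $[0,\gamma_nt_n]$ is at least $P_n^{-11}$. For $t_n\le t\le t_{n-1}$, (6.7) now gives
$$\Delta_n(\gamma_nt)\ge P_n^{-11}-3P_n^{-15}\ge P_n^{-12}.$$
This completes the induction. ∎

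## 7. Convergence of solutions when $J\to\infty$

**Proof of Theorem 2.2.** The proof has three parts.

**The initial datum.** Let $\alpha_*=6/\mu$. By (6.3), every cell of level $n$ satisfies
$$\|\theta_n(0)\|_{Y^{\alpha_*}}\le\gamma_n^2\sup_{x>0}x^{\alpha_*}\exp\big(-x\gamma_n^{\mu/2}/3\big)\le C\gamma_n^{-1}. \tag{7.1}$$
Fix $n_0$ so large that Section 6 applies and $2C\sum_{n\ge n_0}\gamma_n^{-1}<\varepsilon$.

For each $J$, let $(g_n^J)$ be given by Lemma 6.2, and let $\theta^{J,\lambda}$ be the smooth solution with datum (6.2). For fixed $n$, the elements $g_n^J$ lie in a fixed ball of the finite-dimensional space $\mathcal U_n$. Along a diagonal subsequence, $g_n^J\to g_n$ for every $n$. Build the cells $\theta_n(0)$ from these limits, and put
$$\theta_0=\theta_b+\sum_{n\ge n_0}\big(\theta_n(0)+\tilde\theta_n(0)\big).$$
This function is odd and smooth away from the origin, and $\|\theta_0-\theta_b\|_{Y^{\alpha_*}}<\varepsilon$. By (7.1), $\theta^{J,\lambda}(0)\to\theta_0$ in $Y^{\alpha_*}$, uniformly in $\lambda\in[0,1]$.

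**Two solutions.** Given any weak solution with datum $\theta_0$, transport $\theta_n(0)$ by its velocity and set $\mathcal D_n(t)=\int x_3\theta_n(x,t)\,dx$, with $x_3\in(-\pi,\pi]$. By [DL], this number is determined by the solution on $[0,t]$. It passes to the limit in Lemma 3.1.

Along a further subsequence, $\theta^{J,0}$ and $\theta^{J,1}$ converge to global weak solutions $\theta$ and $\theta'$, both with datum $\theta_0$. Lemma 6.3 gives
$$\mathcal D_n'(t_n)-\mathcal D_n(t_n)\ge\gamma_nR_n^3P_n^{-12}>0\qquad\text{for every }n\ge n_0 .$$
Since $t_n\to0$, these two solutions do not coincide on any interval $[0,\tau]$. This proves (ii).

**A continuum of solutions.** Let $\iota$ lie strictly between $\mathcal D_{n_0}(t_{n_0})$ and $\mathcal D'_{n_0}(t_{n_0})$. The corresponding moment of $\theta^{J,\lambda}$ is continuous in $\lambda$. For all large $J$ in our subsequence, it therefore equals $\iota$ at some $\lambda_J\in[0,1]$.

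By Lemma 3.1, a subsequence of $\theta^{J,\lambda_J}$ converges to a global weak solution with datum $\theta_0$ for which this moment equals $\iota$. Different values of $\iota$ give different solutions. All of them satisfy (i), by Lemma 3.1 and [DL]. ∎
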